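\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\boxdot$}}{\end{proof}}

\title{A short proof of asymptotically-tight packing and covering\\ in Rota's basis conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rota's basis conjecture asserts that $n$ bases of a matroid of rank $n$ can always be redistributed into $n$ disjoint transversal bases, that is, bases taking one element from each of the given ones. Montgomery and Sauermann proved two asymptotic forms of the conjecture: a) there are $(1-o(1))n$ disjoint transversal bases, and b) all the elements can be covered by $(1+o(1))n$ transversal bases.

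We give a short, self-contained proof of both statements, with error term $O(n^{5/6}\log^2 n)$. They follow from the same random process, which passes once through the given bases and never revises a choice.
\end{abstract}

\section{Introduction}

Let $B_1,\dots,B_n$ be bases of a matroid of rank $n$, for instance of an $n$-dimensional vector space. An element lying in several of them is regarded as having a separate copy in each. A basis formed by choosing one element from every $B_c$ is called a \emph{transversal basis}. The following conjecture was made by Rota in 1989 (see~\cite{HR}).

\begin{conjecture}[Rota's Basis Conjecture]\label{conj:rota}
For all bases $B_1,\dots,B_n$ of a rank-$n$ matroid, there are $n$ disjoint transversal bases.
\end{conjecture}

The conjecture is open in general. Work towards it has often taken one of two forms: \emph{packing} as many disjoint transversal bases as possible, or \emph{covering} $B_1\cup\dots\cup B_n$ with as few transversal bases as possible.

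For packing, the lower bound was raised from $\Omega(\sqrt n)$, due to Geelen and Webb~\cite{GW}, to $\Omega(n/\log n)$ by Dong and Geelen~\cite{DG}, and then to $(1/2-o(1))n$ by Buci\'c, Kwan, Pokrovskiy, and Sudakov~\cite{BKPS}. Pokrovskiy~\cite{Pok} found $(1-o(1))n$ disjoint independent partial transversals of size $(1-o(1))n$. For covering, Aharoni and Berger~\cite{AB} obtained the upper bound $2n$ by a topological argument. In 2025, Montgomery and Sauermann settled both problems asymptotically.

\begin{theorem}[\cite{MS}]\label{thm:MS}
Let $\eps>0$, let $n$ be sufficiently large in terms of $\eps$, and let $B_1,\dots,B_n$ be bases of a rank-$n$ matroid. Then there are at least $(1-\eps)n$ disjoint transversal bases, and $B_1\cup\dots\cup B_n$ can be covered by at most $(1+\eps)n$ transversal bases.
\end{theorem}

Their proof analyses extremal families of independent partial transversals, extending the methods of~\cite{BKPS,Pok}. The packing part then requires cascades of switches. The covering part requires an analysis of dense subsets of the uncovered elements, as well as the theorem of Aharoni and Berger.

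Arndt, Moseley, Pruhs, Swamy, and Zlatin~\cite{AMPSZ} have since given a simpler proof of the covering part. It is algorithmic, extends to the intersection of two arbitrary matroids, and yields the bound $n+O(n^{4/5}\log^{1/5}n)$. It relies on the concentration theorem of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ} for swap rounding in matroid intersection. The sets it produces need not be bases, so it does not give the packing part, for which we know of no proof other than that in~\cite{MS}.

\subsection{Our results}

We prove both parts of Theorem~\ref{thm:MS} by one short argument, in the following quantitative form.

\begin{theorem}[Packing]\label{thm:packing}
If $n$ is sufficiently large, then for all bases $B_1,\dots,B_n$ of a rank-$n$ matroid there are at least $n-5n^{5/6}\log^2 n$ disjoint transversal bases.
\end{theorem}

\begin{theorem}[Covering]\label{thm:covering}
If $n$ is sufficiently large, then for all bases $B_1,\dots,B_n$ of a rank-$n$ matroid the set $B_1\cup\dots\cup B_n$ can be covered by at most $n+5n^{5/6}\log^2 n$ transversal bases.
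\end{theorem}

The power saving in Theorem~\ref{thm:packing} appears to be new. The error term in Theorem~\ref{thm:covering} is larger than that in~\cite{AMPSZ}, and there the gain lies in the proof, which needs neither swap rounding nor a separate treatment of leftover elements. The results we use without proof are the theorems of Hall and Rado, the integrality of bipartite degree-constraint polytopes, and Chernoff's bound.

Several of our ideas have earlier sources. Splitting the bases at random is the approach of Dong and Geelen~\cite{DG}, and Lemma~\ref{lem:complete} is a version of their main estimate. Completing independent sets to bases from a random reservoir is the strategy of Montgomery and Sauermann~\cite{MS}, although we carry out the completion differently. Updating a family of independent sets through exchange maps after each random choice is a technique from stochastic optimisation. It appears in the contention resolution scheme of Adamczyk and W\l{}odarczyk~\cite{AW}, for which martingale concentration bounds were proved in~\cite{AAMPZ}. What we add is a way of running many such processes together inside a sparse random set, so that their choices can be made either disjoint or covering.

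\section{Preliminaries}\label{sec:prelim}

We follow~\cite{Oxley} for matroid terminology, and write $\rk$ for rank. After making parallel copies of repeated elements and deleting irrelevant ones, we may work in a rank-$n$ matroid $\M$ whose ground set is the disjoint union of the bases $B_1,\dots,B_n$. The elements of $B_c$ are said to have \emph{colour} $c$. If $T$ is independent, then the bases of the contraction $\M/T$ are the sets $L$ disjoint from $T$ for which $T\cup L$ is a basis of $\M$.

We write $A+x$ and $A-x$ for $A\cup\{x\}$ and $A\setminus\{x\}$, and $[n]$ for $\{1,\dots,n\}$. Logarithms are natural. A \emph{$p$-random subset} of a set contains each element independently with probability $p$.

We need two classical facts about matroids. The first is Rado's theorem~\cite{Rado}: subsets $R_1,\dots,R_s$ of a matroid have distinct representatives forming an independent set if and only if $\rk(\bigcup_{c\in I}R_c)\ge |I|$ for every $I\su[s]$. The second is due to Brualdi~\cite{Bru}.

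\begin{lemma}\label{lem:exchange}
If $L$ and $L'$ are disjoint bases of a matroid, then there is a bijection $\phi:L\to L'$ such that $L'-\phi(x)+x$ is a basis for every $x\in L$.
\end{lemma}

Our random choices will be coordinated by a form of the Birkhoff--von Neumann theorem.

\begin{lemma}\label{lem:rounding}
Let $A_1,\dots,A_k$ be non-empty finite sets, and define the \emph{load} of an element $x$ to be $\lambda(x)=\sum_{j:\,x\in A_j}1/|A_j|$. Then there is a random sequence $(x_1,\dots,x_k)$ such that each $x_j$ is uniformly distributed on $A_j$ and, in every outcome, each $x$ occurs $\lfloor\lambda(x)\rfloor$ or $\lceil\lambda(x)\rceil$ times.
\end{lemma}

We use Chernoff's bound in two forms (see~\cite[Section~2.1]{JLR}). If $X$ is binomial, $0<\gamma\le 1$ and $\mu\ge \E X$, then
\begin{equation}\label{eq:chernoff}
\Prob\big[|X-\E X|\ge\gamma\,\E X\big]\le 2\exp(-\gamma^2\,\E X/3)\qquad\text{and}\qquad \Prob[X\ge 2\mu]\le\exp(-\mu/3).
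\end{equation}
Finally, we need the following version of Freedman's inequality~\cite{Fre}.

\begin{lemma}\label{lem:freedman}
Let $a,b,v>0$ with $ab\le 2v$. Let $Z_0,\dots,Z_m$ be a martingale for a filtration $(\F_t)$, with differences $\Delta_t=Z_{t+1}-Z_t$, and suppose that $\sum_{t<m}\E[\Delta_t^2\mid\F_t]\le v$ in every outcome. Then
\[
\Prob\big[|Z_m-Z_0|\ge a\big]\le 2\exp\Big(-\frac{a^2}{4v}\Big)+\Prob\Big[\max_{t<m}|\Delta_t|>b\Big].
\]
\end{lemma}

These three lemmas are standard. Their proofs take a few lines each and are given in Section~\ref{sec:standard}.

\section{Proof outlines}\label{sec:outline}

From now on $n$ is sufficiently large, and
\[
g=\Big\lfloor \frac{n^{1/3}}{\log n}\Big\rfloor\qquad\text{and}\qquad\delta=n^{-1/6}\log^2 n .
\]
These values are chosen so that
\begin{equation}\label{eq:parameters}
n/g^3\ge\log^3 n\qquad\text{and}\qquad \delta^2g\ge\tfrac12\log^3 n .
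\end{equation}
We will divide the elements at random among $g$ groups, and build about $n/g$ transversal bases for each group.

\subsection{The process within a group}

First consider building a single transversal basis $T$, one colour at a time. For every colour $c$ not yet used, keep a \emph{list} $L_c\su B_c$ which is a basis of $\M/T$. When an element $x$ from the list of the current colour is added to $T$, Lemma~\ref{lem:exchange} names an element $\phi(x)$ to delete from each of the other lists. As $\phi$ is a bijection, a uniformly random choice of $x$ makes every other list lose a uniformly random element.

We run $k$ copies of this process together, and use Lemma~\ref{lem:rounding} to make all their choices inside a $p$-random set $S$, where $p$ is close to $k/n$. Suppose that all the elements of the current colour lie in about equally many lists. Then every element of $S$ of this colour has load close to $k/(pn)$. So the choices are distinct if $k$ is a little below $pn$, and they cover $S$ if $k$ is a little above $pn$.

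It remains to keep the lists evenly spread. By the symmetry of $S$, each choice is still uniform on its list, which makes the number of lists containing a given element a martingale after rescaling. Because $S$ is sparse, few of these lists can lose that element in the same step, however the choices are correlated. The martingale is therefore concentrated until the lists become short. Stopping when $s$ colours remain gives our key lemma, which is proved in Section~\ref{sec:process}.

\begin{lemma}\label{lem:key}
Let $p$ be a real number and $k,s$ integers such that $pg$, $kg/n$ and $sg/n$ all lie in $[1/2,2]$. Let $C\su[n]$ have size $s$, and let $S$ be a $p$-random subset of $\bigcup_{c\notin C}B_c$. With probability at least $1-1/n$, there are independent sets $T_1,\dots,T_k\su S$, each having exactly one element of every colour outside $C$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
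\item\label{key:a} Every element of $S$ lies in at least $\lfloor(1-3\delta)k/(pn)\rfloor$ and at most $\lceil(1+3\delta)k/(pn)\rceil$ of the sets $T_1,\dots,T_k$.
\item\label{key:b} There are bases $L_{j,c}\su B_c$ of $\M/T_j$, for $j\in[k]$ and $c\in C$, such that no element lies in more than $2ks/n$ of them.
\end{enumerate}
\end{lemma}

\subsection{Covering and packing}

Each group will have its own set $C$ of omitted colours. For covering, we simply give it no elements of these colours, and Theorem~\ref{thm:covering} follows from \ref{key:a}; see Section~\ref{sec:covering}.

For packing, the sets $T_j$ must be completed to bases. We therefore give each group a proportion $\delta$ of the elements of its omitted colours, which is much more than its share of the other colours. This reservoir is independent of $S$. By \ref{key:b}, it can be divided so that each $T_j$ receives a random subset of its own lists, large enough for the following lemma to complete it. The lemma, which is essentially due to Dong and Geelen~\cite{DG}, and Theorem~\ref{thm:packing} are proved in Section~\ref{sec:packing}.

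\begin{lemma}\label{lem:complete}
Let $L_1,\dots,L_s$ be disjoint bases of a rank-$s$ matroid, and let $R$ be a $q$-random subset of their union. With probability at least $1-s^3\exp(-qs/2)$, the set $R$ contains a basis with one element from each of $L_1,\dots,L_s$.
\end{lemma}

\section{Independent sets inside a random set: proof of Lemma~\ref{lem:key}}\label{sec:process}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $m=n-s$, and relabel the colours so that $C=\{m+1,\dots,n\}$. We define a process with times $t=0,\dots,m$. At time $t$ we have, for each $j\in[k]$, an independent set $T_j$ consisting of one element of each of the colours $1,\dots,t$. For each $c>t$ we also have a list $L_{j,c}\su B_c$ which is a basis of $\M/T_j$, and so has size $n-t$. Initially $T_j=\emptyset$ and $L_{j,c}=B_c$.

For $t<m$, \emph{step $t$} leads from time $t$ to time $t+1$. When discussing it we write $\ell=n-t$ and $L_j=L_{j,t+1}$, and note that $\ell>s\ge n/(2g)$. The step has three parts.
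\begin{enumerate}[label=\arabic*.]
\item For all $j\in[k]$ and $c>t+1$, apply Lemma~\ref{lem:exchange} in $\M/T_j$ to get a bijection $\phi_{j,c}:L_j\to L_{j,c}$. These are chosen by a fixed rule from the state at time $t$.
\item Reveal $S\cap B_{t+1}$. Let $A_j=L_j\cap S$ if this set is non-empty, and $A_j=L_j$ otherwise. Using fresh randomness, choose $(x_1,\dots,x_k)$ as in Lemma~\ref{lem:rounding}.
\item For each $j\in[k]$, add $x_j$ to $T_j$, and delete $\phi_{j,c}(x_j)$ from $L_{j,c}$ for every $c>t+1$.
\end{enumerate}
By the choice of the bijections, the new lists are bases of the new contractions, so the process always runs until time $m$.

Let $\F_t$ be the history up to time $t$. The set $S\cap B_{t+1}$ is independent of $\F_t$, so, given $\F_t$, the distribution of $A_j$ is invariant under permutations of $L_j$. As $x_j$ is chosen uniformly from $A_j$, it follows that
\begin{equation}\label{eq:uniform}
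\text{given $\F_t$, each $x_j$ is uniformly distributed on $L_j$.}
\end{equation}

For an element $e$ of colour $c>t$, let $d_t(e)$ be the number of $j$ with $e\in L_{j,c}$ at time $t$, and let $w_t(e)=d_t(e)/(n-t)$. Thus $w_0(e)=k/n$. Call time $t$ \emph{balanced} if
\[
(1-\delta)k/n\le w_t(e)\le(1+\delta)k/n\qquad\text{for all $e$ of colour greater than $t$.}
\]
In particular, $w_t(e)\le 4/g$ at a balanced time.

For $e$ of colour $c>t+1$, let $Y_e=\{\phi_{j,c}^{-1}(e): j\in[k],\ e\in L_{j,c}\}\su B_{t+1}$. This set is determined by $\F_t$, and contains every element whose choice in step $t$ could remove $e$ from a list. Call step $t$ \emph{typical} if
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $(1-\delta)p\ell\le|L_j\cap S|\le(1+\delta)p\ell$ for all $j\in[k]$, and
\item\label{T2} $|Y_e\cap S|\le 16\ell/g^2$ for all $e$ of colour greater than $t+1$.
\end{enumerate}

\begin{claim}\label{clm:step}
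Condition on $\F_t$, and suppose that time $t<m$ is balanced. Then step $t$ is typical with probability at least $1-n^{-10}$. If it is typical, then $x_1,\dots,x_k\in S$, and the number of times that each $x\in S\cap B_{t+1}$ is chosen satisfies the bounds in \ref{key:a}. In particular, this number is at most $5$.
\end{claim}

\begin{claimproof}
The variable $|L_j\cap S|$ is binomial with mean $p\ell$. As $|Y_e|\le d_t(e)\le 4\ell/g$, the variable $|Y_e\cap S|$ is binomial with mean at most $8\ell/g^2$. By \eqref{eq:parameters},
\[
\delta^2p\ell\ge\frac{\delta^2g}{4}\cdot\frac{n}{g^3}\ge\log^3n\qquad\text{and}\qquad\frac{8\ell}{g^2}\ge\frac{4n}{g^3}\ge\log^3n .
\]
Hence, by \eqref{eq:chernoff}, the step is atypical with probability at most $(2k+n^2)\exp(-\frac13\log^3n)\le n^{-10}$.

If \ref{T1} holds, then $A_j=L_j\cap S$ for all $j$. An element $x\in S\cap B_{t+1}$ then lies in exactly $d_t(x)=\ell\, w_t(x)$ of the sets $A_j$, so its load satisfies
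\[
(1-3\delta)\frac{k}{pn}\le\frac{w_t(x)}{(1+\delta)p}\le\lambda(x)\le\frac{w_t(x)}{(1-\delta)p}\le(1+3\delta)\frac{k}{pn}.
\]
Lemma~\ref{lem:rounding} gives the bounds in \ref{key:a}, and the last assertion holds because $k/(pn)\le4$.
\end{claimproof}

\begin{claim}\label{clm:balanced}
With probability at least $1-2n^{-7}$, all the times $0,\dots,m$ are balanced.
\end{claim}

\begin{claimproof}
Let $\tau$ be the first unbalanced time, or $m$ if there is none. Fix an element $e$, of colour $c$ say, and let $Z_t=w_{\min\{t,\tau,c-1\}}(e)$ for $0\le t\le m$. The difference $\Delta_t=Z_{t+1}-Z_t$ vanishes unless $t<\min\{\tau,c-1\}$, so suppose that this inequality holds. Then time $t$ is balanced.

Let $X=d_t(e)-d_{t+1}(e)$ be the number of lists that lose $e$ in step $t$. By \eqref{eq:uniform}, and since each $\phi_{j,c}$ is a bijection, every list containing $e$ loses it with conditional probability $1/\ell$. Thus $\E[X\mid\F_t]=w_t(e)$, while
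\[
\Delta_t=\frac{d_t(e)-X}{\ell-1}-\frac{d_t(e)}{\ell}=\frac{w_t(e)-X}{\ell-1}.
\]
Therefore $(Z_t)$ is a martingale, and
\[
\E\big[|\Delta_t|\bigm|\F_t\big]\le\frac{2w_t(e)}{\ell-1}\le\frac{8}{g(\ell-1)} .
\]
We always have $|\Delta_t|\le k/s\le4$. If step $t$ is typical, then Claim~\ref{clm:step} and \ref{T2} give $X\le5|Y_e\cap S|\le80\ell/g^2$. Since also $w_t(e)\le4/g\le80\ell/g^2$, in this case $|\Delta_t|\le b:=100/g^2$. It follows that
\[
\Prob\big[|\Delta_t|>b\bigm|\F_t\big]\le n^{-10}\qquad\text{and}\qquad\E[\Delta_t^2\mid\F_t]\le\frac{8b}{g(\ell-1)}+16n^{-10}.
\]
As $\sum_{\ell=s+1}^n1/(\ell-1)\le\log n$, the conditional variances sum to at most $v:=1000(\log n)/g^3$. Apply Lemma~\ref{lem:freedman} with $a=\delta/(2g)$, noting that $ab\le 2v$. By \eqref{eq:parameters},
\[
\Prob\big[|Z_m-k/n|\ge a\big]\le2\exp\Big(-\frac{\delta^2g}{16000\log n}\Big)+n^{-9}\le2n^{-9}.
\]
If time $\tau$ is unbalanced, then some element $e$ of colour greater than $\tau$ has $|w_\tau(e)-k/n|>\delta k/n\ge a$, and for this element $Z_m=w_\tau(e)$. A union bound over the $n^2$ elements proves the claim.
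\end{claimproof}

By the two claims, with probability at least $1-2n^{-7}-n^{-9}\ge1-1/n$, every time is balanced and every step is typical. In this event, Claim~\ref{clm:step} shows that the final sets $T_1,\dots,T_k$ lie in $S$ and satisfy \ref{key:a}. The final lists satisfy \ref{key:b}, because $d_m(e)=s\,w_m(e)\le2ks/n$ for every $e$ with colour in $C$.
\end{proof}

\section{Covering: proof of Theorem~\ref{thm:covering}}\label{sec:covering}

In this section and the next, fix a partition $[n]=C_1\cup\dots\cup C_g$ into sets of size $\lfloor n/g\rfloor$ or $\lceil n/g\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Let $p=1/(g-1)$ and $k=\lceil pn/(1-3\delta)\rceil$. Label the elements independently, giving an element with colour in $C_i$ a uniformly random label from $[g]\setminus\{i\}$. The set $S_i$ of elements labelled $i$ is a $p$-random subset of $\bigcup_{c\notin C_i}B_c$. Since $g<n$, there is a labelling for which the conclusion of Lemma~\ref{lem:key} holds with $(C,S)=(C_i,S_i)$ for every $i\in[g]$.

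The lower bound in \ref{key:a} is at least $1$, so each $S_i$ is covered by $k$ independent sets with no repeated colour. Each such set extends to a transversal basis, by applying the augmentation property with $B_c$ for each missing colour $c$ in turn. As $1/g=o(\delta)$ and $g=o(\delta n)$, the number of transversal bases used is at most
\[
gk\le\frac{g}{g-1}\cdot\frac{n}{1-3\delta}+g\le(1+5\delta)n.\qedhere
\]
\end{proof}

\section{Packing: proof of Lemma~\ref{lem:complete} and Theorem~\ref{thm:packing}}\label{sec:packing}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $p=(1-\delta)/(g-1)$ and $k=\lfloor pn/(1+3\delta)\rfloor$. Label the elements independently, giving an element with colour in $C_i$ the label $i$ with probability $\delta$, and each of the other $g-1$ labels with probability $p$. We will show that, for each $i\in[g]$, the elements labelled $i$ contain $k$ disjoint transversal bases with probability at least $1-2/n$. Since $2g<n$, some labelling then works for all $i$, and the number of disjoint transversal bases is at least
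\[
gk\ge\frac{(1-\delta)n}{1+3\delta}-g\ge(1-5\delta)n .
\]

Fix $i$, and let $s=|C_i|$. Divide the elements labelled $i$ into the set $S$ of those with colour outside $C_i$ and the set $R$ of those with colour in $C_i$. Then $S$ is a $p$-random subset of $\bigcup_{c\notin C_i}B_c$, the set $R$ is a $\delta$-random subset of $\bigcup_{c\in C_i}B_c$, and $S$ and $R$ are independent.

Reveal $S$ only. With probability at least $1-1/n$, Lemma~\ref{lem:key} provides sets $T_j$ and $L_{j,c}$, for $j\in[k]$ and $c\in C_i$, which we now fix. The upper bound in \ref{key:a} is $1$, so $T_1,\dots,T_k$ are disjoint. Let $D=2ks/n$ and $U_j=\bigcup_{c\in C_i}L_{j,c}$. By \ref{key:b}, every element lies in at most $D$ of the sets $U_j$.

Now reveal $R$. Independently assign each $e\in R$ to at most one index, in such a way that every $j$ with $e\in U_j$ receives it with probability $1/D$. Let $R_j$ be the set of elements assigned to $j$. The sets $R_1,\dots,R_k$ are disjoint, and $R_j$ is a $q$-random subset of $U_j$, where $q=\delta/D$ satisfies
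\[
qs=\frac{\delta n}{2k}\ge\frac{\delta g}{4}\ge\log^3n .
\]
By Lemma~\ref{lem:complete}, with probability at least $1-n^{-2}$ the set $R_j$ contains a basis of $\M/T_j$ with one element of each colour in $C_i$. Adding this basis to $T_j$ gives a transversal basis of $\M$. With probability at least $1-1/n$ this succeeds for every $j\in[k]$. The resulting $k$ transversal bases are disjoint and lie in $S\cup R$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $\beta=s^2\exp(-qs/2)$. We may assume that $\beta\le1$, as otherwise there is nothing to prove. For $I\su[s]$, let $R_I=R\cap\bigcup_{c\in I}L_c$ and $f(I)=s-\rk(R_I)$. We first show that, for every integer $h\ge1$,
\begin{equation}\label{eq:corank}
\E\binom{f(I)}{h}\le\binom sh(1-q)^{h|I|}.
\end{equation}
This is an equality when $I=\emptyset$. For the inductive step, condition on $R_I$ and let $c\notin I$. A maximal independent subset of $R_I$ extends to a basis by adding some set $W\su L_c$ of size $f(I)$, and then $f(I+c)\le|W\setminus R|$. Each $h$-element subset of $W$ avoids $R$ with probability $(1-q)^h$. So the conditional expectation of $\binom{f(I+c)}{h}$ is at most $\binom{f(I)}{h}(1-q)^h$, and \eqref{eq:corank} follows.

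If $R$ contains no basis of the required kind, then by Rado's theorem some non-empty $I\su[s]$ has $f(I)\ge s+1-|I|$. By \eqref{eq:corank} and Markov's inequality, this has probability at most
\[
\sum_{\substack{i,h\ge1\\ i+h=s+1}}\binom si\binom sh\exp(-qih).
\]
Consider one of these $s$ terms, and let $u=\min\{i,h\}$. Both $\binom si=\binom s{h-1}$ and $\binom sh=\binom s{i-1}$ are at most $s^u$, and $ih\ge us/2$. The term is therefore at most $\beta^u\le\beta$, and the sum is at most $s\beta$.
\end{proof}

\section{Proofs of the standard lemmas}\label{sec:standard}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
For $x\in L$, let $N(x)$ be the set of elements of $L'$ in the unique circuit of $L'+x$. Then $N(x)$ spans $x$, and $L'-y+x$ is a basis for every $y\in N(x)$. Any $X\su L$ is independent and is spanned by $\bigcup_{x\in X}N(x)$, so this union has at least $|X|$ elements. Hall's theorem gives a bijection $\phi$ with $\phi(x)\in N(x)$ for all $x\in L$.
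\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Consider the polytope of non-negative vectors $(z_{j,x})_{j\in[k],\,x\in A_j}$ satisfying
\[
\sum_{x\in A_j}z_{j,x}=1\quad\text{for all $j$}\qquad\text{and}\qquad\lfloor\lambda(x)\rfloor\le\sum_{j:\,x\in A_j}z_{j,x}\le\lceil\lambda(x)\rceil\quad\text{for all $x$}.
\]
These are integer bounds on the degrees in a bipartite graph. The incidence matrix of such a graph is totally unimodular, so the vertices of the polytope are integral (see~\cite[Chapters~5 and~18]{Sch}). The point given by $z_{j,x}=1/|A_j|$ lies in the polytope, and is thus the mean of a random integral point $z^*$ of it. Let $x_j$ be the unique $x\in A_j$ with $z^*_{j,x}=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:freedman}]
Let $\theta=a/(2v)\le1/b$, $\Delta'_t=\min\{\Delta_t,b\}$ and $V_t=\E[\Delta_t^2\mid\F_t]$. We have $\Delta_t'\le\Delta_t$ and $|\Delta'_t|\le|\Delta_t|$. Since $\exp(u)\le1+u+u^2$ for all $u\le1$, it follows that
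\[
\E[\exp(\theta\Delta'_t)\mid\F_t]\le1+\theta^2V_t\le\exp(\theta^2V_t).
\]
Hence $\E\exp\big(\sum_{t<m}(\theta\Delta'_t-\theta^2V_t)\big)\le1$, and Markov's inequality gives
\[
\Prob\Big[\sum_{t<m}\Delta'_t\ge a\Big]\le\exp(\theta^2v-\theta a)=\exp\Big(-\frac{a^2}{4v}\Big).
\]
The same argument applies to the martingale $(-Z_t)$, and neither truncation has any effect unless $|\Delta_t|>b$ for some $t$.
\end{proof}

\end{document}
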